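\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\oV}{\overline{V}}
\newcommand{\uV}{\underline{V}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\co}{co}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Valuable Mediation without Full Dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
We study when a mediator who cannot verify reports benefits a sender with transparent motives. Corrao and Dai answer this question under a full-dimensionality condition, which fails wherever the cheap-talk value has a nonzero gradient. We remove that condition and give a necessary and sufficient criterion at every prior. Mediation is valuable exactly when the gain from pairing favorable and unfavorable posteriors exceeds the cost of restoring Bayes plausibility, priced by the supergradients of the cheap-talk value. In every game with finitely many states, the gradient is the only price needed at almost every prior. Neither an ordinal criterion nor a line-by-line comparison of cheap-talk payoffs can be exact. We also sharpen the persuasion bound on mediation by replacing the arithmetic mean with the harmonic mean, and no lower power mean works. With infinitely many states, we characterize the value of mediation and show that directional improvability is no longer necessary.
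\end{abstract}

\quad JEL codes: D82, D83

\quad Keywords: Communication equilibrium; cheap talk; transparent motives; duality

\section{Introduction}

A seller can describe her product directly to buyers, or she can report to a platform that garbles her claims by a rule fixed in advance. The platform knows nothing about the product. It may still help the seller, because it can attach a risk of bad publicity to a claim that buyers would otherwise dismiss. Whether the seller should pay for this service depends on how demand responds to beliefs. In most markets that response is at least partly gradual: slightly worse news means slightly fewer sales.

This paper determines when such a mediator is valuable in sender--receiver games where the sender's payoff does not depend on the state. Our starting point is Theorem 3 of \citet{CD}. They show that valuable mediation requires \emph{directional improvability}: on some ray from the prior, cheap talk can deliver a higher payoff at a near belief and a lower payoff at a far one. They prove the converse under \emph{full dimensionality}, which says that small changes in the prior never lower the cheap-talk value. That hypothesis is generic when the receiver has finitely many actions. With a gradual response it can fail on open sets of priors, and their necessary and sufficient conditions then come apart.

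Our first result closes this gap at every prior. Pairing favorable and unfavorable posteriors produces a \emph{gain}. It also produces a \emph{drift} in the average belief, which other messages must undo. Under full dimensionality, undoing the drift is free. In general it has a price, given by the supergradients of the cheap-talk value. Theorem \ref{thm:main} shows that mediation is valuable if and only if the gain exceeds the priced drift. The test is applied after removing directions in which the sender's payoff crosses some level only once, since no mediator can exploit those.

Our second result reduces the test to one inequality at almost every prior of every game (Theorem \ref{thm:gradient}):
\[
\text{gain}\;>\;(\text{gradient of the cheap-talk value})\cdot\text{drift}.
\]
Corrao and Dai's characterization for finite games at generic priors is the case of a zero gradient. Two simpler candidates for a general criterion fail. The answer is not determined by the ordering of the sender's payoffs, and it cannot be found by solving a binary-state problem for cheap-talk payoffs on each line through the prior (Proposition \ref{prop:simpler}).

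Our third result strengthens their Theorem 2, which says that mediation matches Bayesian persuasion only if cheap talk does. We show that mediation never exceeds the value of a persuasion problem in which payoffs, measured from their minimum, are averaged by the \emph{harmonic} mean. No lower power mean gives a valid bound (Theorem \ref{thm:harmonic}).

We finally allow any compact metric state space, where Corrao and Dai extend only the sufficiency half of their Theorem 3. The necessity half is false there: a mediator can help even when no payoff lies below the cheap-talk value. A version of our criterion still decides whether mediation is valuable, and it determines the mediation value (Theorem \ref{thm:infinite}).

\paragraph{Literature review}
We compare mediation \citep{Myerson,Forges} with cheap talk \citep{CS} and persuasion \citep{KG}. For transparent motives, \citet{LR} identify the cheap-talk value with a quasiconcave envelope.

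The closest paper is \citet{CD}. We use their zero-covariance description of mediation and three of their ideas: the link between mediation and failures of single crossing, the splitting of a plan into gain-weighted and loss-weighted parts, and the reweighting of a plan by an affine function of the sender's value. We add the pricing of the drift, the reduction along single-crossing hyperplanes, and the harmonic bound.

The proofs also rely on duality. \citet{Salamanca} establishes strong duality for mediation in finite games, and \citet{LY} obtain a related formula with money burning. In their online appendix, Corrao and Dai write the mediation value as an infimum over multipliers and show that it need not be attained. We show that single crossing is the only obstacle to attainment, and that it can be removed without changing the mediation or cheap-talk value. The removal is a form of facial reduction \citep{BW}. Prices appear as supergradients of the concave envelope in \citet{DK}. Ours are supergradients of the quasiconcave envelope, so they are known before the mediation problem is solved.

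Other recent work asks when a mediator matters in different environments: long cheap talk \citep{AGT}, disclosure of evidence \citep{WZ}, and linear-quadratic games with several informed players \citep{DM}.

\paragraph{Outline of the paper}
Section \ref{sec:example} gives an example and Section \ref{sec:model} the model. Section \ref{sec:prices} defines gains, drifts, and prices. Section \ref{sec:comparison} contains the main results. Section \ref{sec:discussion} rules out simpler criteria, and Section \ref{sec:infinite} treats infinite state spaces. Proofs are in the Appendix.

\section{Illustration: A Platform with Small Buyers}\label{sec:example}

In the platform example of \citet{CD}, the state is binary and $\mu\in[0,1]$ is the buyers' posterior. Sales equal $2$, $3$, and $1$ on the lower, middle, and upper thirds of the unit interval. Mediation is valuable at every prior $p\in(0,1/3)$.

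Add a mass $\kappa\in(0,1]$ of small buyers, each of whom buys when $\mu$ exceeds a uniformly distributed threshold. Sales become
\begin{equation}\label{eq:platform}
V_\kappa(\mu)=\kappa\mu+
\begin{cases}
2 & \text{if } \mu<1/3,\\
3 & \text{if } 1/3<\mu<2/3,\\
1 & \text{if } \mu>2/3,
\end{cases}
\end{equation}
with all intermediate values available at the two jumps. For $p\in(0,1/3)$, the cheap-talk value is $2+\kappa p$. It is strictly increasing, so full dimensionality fails however small $\kappa$ is.

The platform would like to induce the posterior $1/3$, which lies at distance $a=1/3-p$ from the prior and raises sales by $1+\kappa a$. To keep the seller honest, it also induces a posterior $p+x\geq 2/3$, which lowers sales by $1-\kappa x$. Both posteriors are above the prior, so some other message must move beliefs down. That message now loses small buyers at rate $\kappa$.

\begin{claim}\label{claim:platform}
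Let $\kappa\in(0,1]$ and $p\in(0,1/3)$. The necessary condition of Corrao and Dai holds at $p$, and their sufficient condition fails. Mediation is valuable at $p$ if and only if
\begin{equation}\label{eq:platformtest}
\max_{x\in[2/3-p,\,1-p]}x(1-\kappa x)\;>\;a(1+\kappa a).
\end{equation}
For $\kappa=1$, this holds if and only if $p>(3-\sqrt5)/6\approx0.127$.
\end{claim}

Thus each of the two known conditions gives the wrong answer on an interval of priors if it is used as a test. Setting $\kappa=0$ in \eqref{eq:platformtest} gives back the requirement that the unfavorable posterior be the farther one.

\section{The Model}\label{sec:model}

Until Section \ref{sec:infinite}, the state space $\Omega$ is finite, with $n$ elements. The prior $p\in\Delta(\Omega)$ always has full support. The sender knows the state, and the receiver chooses from a compact metric space $A$. Payoffs $u_S:A\to\R$ and $u_R:\Omega\times A\to\R$ are continuous.

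Let $\BV(\mu)=[\uV(\mu),\oV(\mu)]$ be the set of sender payoffs from the receiver's mixed best responses at belief $\mu$. Its graph $G$ is compact. Conversely, every correspondence with nonempty interval values and compact graph comes from a game, so we describe examples by $\BV$ alone.\footnote{Take $A=G$, $u_S(q,v)=v$, and $u_R(\omega,(q,v))=2q(\omega)-\|q\|^2$. At belief $\mu$, the best responses are the pairs with $q=\mu$.}

A \emph{plan} is a distribution $\eta\in\Delta(G)$ of belief-value pairs $(\mu,v)$ such that
\begin{align}
\E_\eta[\mu-p]&=0, \tag{BP}\label{eq:BP}\\
\E_\eta[v(\mu-p)]&=0. \tag{zeroCov}\label{eq:cov}
\end{align}
The sender's best communication-equilibrium payoff $\VV_{MD}(p)$ is the maximum of $\E_\eta[v]$ over plans, and a finitely supported plan attains it \citep[Theorem 1 and Remark 1]{CD}.

\paragraph{Cheap talk and Bayesian persuasion}
Dropping \eqref{eq:cov} gives the persuasion value $\VV_{BP}(p)$. The set of cheap-talk payoffs at a belief $q$ is $\BV_{CT}(q)=[\uV_{CT}(q),\oV_{CT}(q)]$. It consists of the numbers $u$ for which some distribution on $G$ has mean belief $q$ and $v=u$ almost surely. By \citet{LR} and \citet[Lemma 2]{CD}, for every $t\in\R$,
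\begin{equation}\label{eq:hulls}
\begin{gathered}
\{\oV_{CT}\geq t\}=\co\{\oV\geq t\},\\
\{\oV_{CT}>t\}=\co\{\oV>t\},\qquad \{\uV_{CT}<t\}=\co\{\uV<t\}.
\end{gathered}
\end{equation}
In particular, $\oV_{CT}$ is quasiconcave and upper semicontinuous. Throughout we write
\[
s=\VV_{CT}(p)=\oV_{CT}(p),
\]
and we call mediation \emph{valuable} at $p$ if $\VV_{MD}(p)>s$.

\paragraph{The known conditions}
Cheap talk is \emph{directionally improvable} at $p$ if there are beliefs $\mu^+$ and $\mu^-$, with $\mu^+$ in the open segment $(p,\mu^-)$, such that $\oV_{CT}(\mu^+)>s>\uV_{CT}(\mu^-)$. Let $H^*(p)$ be the set of beliefs $\mu$ such that $p\in(\mu_0,\mu]$ for some $\mu_0$ with $s\in\BV_{CT}(\mu_0)$. Theorem 3 of \citet{CD} states that directional improvability is necessary for valuable mediation, and that it is sufficient if $\mu^-$ can be chosen in $H^*(p)$.

\emph{Full dimensionality} means $H^*(p)=\Delta(\Omega)$. It places $p$ in the interior of the convex set $\{\oV_{CT}\geq s\}$, so it can hold only at local minima of $\oV_{CT}$.

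\section{Pricing Directional Improvements}\label{sec:prices}

Let $T=\{x\in\R^\Omega:\sum_\omega x(\omega)=0\}$ be the space of changes in beliefs. A \emph{price} is a linear functional on $T$ or on a subspace of $T$.

\begin{definition}\label{def:improvement}
A \emph{directional improvement} consists of $\lambda\in(0,1)$ and finitely supported distributions $\nu^+,\nu^-\in\Delta(G)$ such that $v>s$ under $\nu^+$, $v<s$ under $\nu^-$, and their mean beliefs satisfy
\[
\mu^+=\lambda\mu^-+(1-\lambda)p.
\]
Its \emph{gain} is $1-\lambda$, and its \emph{drift} is
\[
y=\E_{\nu^+}\!\left[\frac{\mu-p}{v-s}\right]+\lambda\,\E_{\nu^-}\!\left[\frac{\mu-p}{s-v}\right].
\]
It is \emph{profitable at the price $\ell$} if $1-\lambda>\ell(y)$.
\end{definition}

By \eqref{eq:hulls}, a directional improvement exists exactly when cheap talk is directionally improvable. Every directional improvement is profitable at the zero price.

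To interpret the definition, let $\xi$ be the positive measure with density $1/|v-s|$ with respect to $\nu^++\lambda\nu^-$. Then
\begin{equation}\label{eq:xi}
\int(v-s)(\mu-p)\de\xi=0,\qquad \int(v-s)\de\xi=1-\lambda,\qquad \int(\mu-p)\de\xi=y.
\end{equation}
So $\xi$ is a package of messages that is neutral for reporting incentives, adds $1-\lambda$ to the sender's payoff, and shifts the average belief by $y$.

\paragraph{Single crossing.}
For a subspace $L\subseteq T$, let $G_L=\{(\mu,v)\in G:\mu-p\in L\}$.

\begin{definition}\label{def:crossing}
$\BV$ \emph{single-crosses on $L$} if there are a nonzero linear functional $b$ on $L$ and a number $\tau$ such that
\[
(v-\tau)\,b(\mu-p)\geq0\qquad\text{for all }(\mu,v)\in G_L.
\]
\end{definition}

In words, the sender's payoff is at least $\tau$ on one side of a hyperplane through the prior and at most $\tau$ on the other. Nothing is lost by keeping beliefs on that hyperplane.

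\begin{proposition}\label{prop:reduction}
There is a largest subspace $L^*\subseteq T$ on which $\BV$ does not single-cross. It is reached from $T$ in at most $n-1$ steps by replacing $L$ with $\ker b$ whenever $\BV$ single-crosses on $L$. Moreover:
\begin{enumerate}
\item Some optimal plan is finitely supported in $G_{L^*}$.
\item At each belief in $p+L^*$, every cheap-talk payoff is attained by a distribution on $G_{L^*}$.
\end{enumerate}
\end{proposition}

\begin{definition}\label{def:price}
A \emph{supporting price} is a supergradient of $\oV_{CT}$ at $p$ along $L^*$, that is, a linear functional $\ell$ on $L^*$ such that
\[
\oV_{CT}(p+x)\leq s+\ell(x)+o(\|x\|)\qquad\text{as }x\to0\text{ in }L^*.
\]
We write $\partial\oV_{CT}(p)$ for the set defined in the same way with $T$ in place of $L^*$.
\end{definition}

If $L^*=\{0\}$, the zero functional is the unique supporting price.

\section{Comparison of communication protocols}\label{sec:comparison}

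\subsection{Valuable mediation}

Our main result places no restriction on the game or on the prior.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(i)] Mediation is valuable at $p$.
\item[(ii)] Some directional improvement supported in $G_{L^*}$ is profitable at all supporting prices.
\item[(iii)] At each supporting price, some directional improvement supported in $G_{L^*}$ is profitable.
\end{enumerate}
\end{theorem}

Condition (iii) holds vacuously when there is no supporting price. Hence mediation is valuable whenever the cheap-talk value has a convex kink or an infinite upward slope at $p$ along $L^*$.

In the usual classes of games, one need not compute $L^*$.

\begin{corollary}\label{cor:usual}
Suppose that $A$ is finite or that $\oV_{CT}$ is continuous at $p$. The latter holds whenever $\BV$ is singleton-valued. Then mediation is valuable at $p$ if and only if, at each price in $\partial\oV_{CT}(p)\cup\{0\}$, some directional improvement is profitable.
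\end{corollary}

Under full dimensionality, $p$ is a local minimum of the upper semicontinuous function $\oV_{CT}$. That function is then continuous at $p$, and $\partial\oV_{CT}(p)\subseteq\{0\}$. In this case Corollary \ref{cor:usual} is the equivalence of Corrao and Dai.

Quasiconcave functions are differentiable almost everywhere, so a single price is usually enough.

\begin{theorem}\label{thm:gradient}
In every game, $\oV_{CT}$ is differentiable at almost every prior. At each such prior $p$, mediation is valuable if and only if some directional improvement satisfies
\[
1-\lambda\;>\;\nabla\oV_{CT}(p)\cdot y.
\]
\end{theorem}

This test still compares two beliefs on a ray. For $q\in\co\{\oV>s\}$, let $c^+(q)$ be the infimum of
\[
\E_\nu\!\left[\frac{\nabla\oV_{CT}(p)\cdot(\mu-p)}{|v-s|}\right]
\]
over finitely supported $\nu\in\Delta(G)$ with mean belief $q$ and $v>s$. Define $c^-$ on $\co\{\uV<s\}$ in the same way, using $v<s$. Both functions are ordinary convex envelopes. Theorem \ref{thm:gradient} says that mediation is valuable exactly when directional improvability holds for a pair $\mu^+=\lambda\mu^-+(1-\lambda)p$ with
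\[
c^+(\mu^+)+\lambda\,c^-(\mu^-)<1-\lambda.
\]

\paragraph{Intuition of Theorems \ref{thm:main} and \ref{thm:gradient}.}
Suppose the mediator uses the package $\xi$ with a small weight $\varepsilon$ and otherwise replicates a cheap-talk equilibrium. By \eqref{eq:BP}, that equilibrium must have mean belief close to $p-\varepsilon y$. To first order, the sender gains $\varepsilon(1-\lambda)$ from the package and loses $\varepsilon\nabla\oV_{CT}(p)\cdot y$ on the remaining messages.

This calculation neglects a second-order violation of \eqref{eq:cov}, and it is not available at kinks or jumps. The proof therefore works with multipliers. Once single crossing is removed, the constraints can be perturbed in every direction, so multipliers exist. If mediation is not valuable, they give linear functionals $\ell$ and $\gamma$ with
\begin{equation}\label{eq:cert}
(v-s)\bigl(1+\gamma(\mu-p)\bigr)\leq\ell(\mu-p)
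\end{equation}
on $G_{L^*}$. For fixed $v$, this inequality is affine in $\mu$, so it passes to cheap-talk equilibria at nearby priors. This forces $\ell$ to be a supporting price. Integrating \eqref{eq:cert} against $\xi$ then shows that no improvement is profitable at $\ell$.

\begin{remark}
The subspace $L^*$ is needed in general. Let $p=1/2$, and let the sender's value be $1+\sqrt{\mu-1/2}$ on $(1/2,3/4)$ and $0$ outside $[1/2,3/4]$, with the jumps filled in. Then $s=1$, cheap talk is directionally improvable, and $\partial\oV_{CT}(p)$ is empty. The test in Corollary \ref{cor:usual} is therefore met. But $\BV$ single-crosses with $\tau=0$, so $L^*=\{0\}$ and mediation is not valuable.
\end{remark}

\subsection{Valuable verifiability}

We now turn to the gap between mediation and persuasion. Let $v_0=\min\uV$, and define the \emph{harmonic persuasion value}
\[
\VV_H(p)=v_0+\max\left\{\Bigl(\E_\eta\Bigl[\frac1{v-v_0}\Bigr]\Bigr)^{-1}:\ \eta\in\Delta(G)\text{ satisfies \eqref{eq:BP}}\right\},
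\]
with $1/0=\infty$ and $1/\infty=0$. This problem has no incentive constraint for the sender. It is solved by taking the convex envelope of $1/(\oV-v_0)$.

\begin{theorem}\label{thm:harmonic}
At every prior,
\[
\VV_{CT}(p)\leq\VV_{MD}(p)\leq\VV_H(p)\leq\VV_{BP}(p).
\]
The second inequality is strict unless $\VV_{CT}(p)=\VV_H(p)$. The third is strict unless $\VV_{CT}(p)=\VV_{BP}(p)$. For every $\rho<-1$, the second inequality fails in some binary-state game if the harmonic mean is replaced by the power mean of order $\rho$.
\end{theorem}

Theorem 2 of \citet{CD} states that $\VV_{BP}(p)>\VV_{MD}(p)$ whenever $\VV_{BP}(p)>\VV_{CT}(p)$. Theorem \ref{thm:harmonic} bounds this loss below by the explicit positive amount $\VV_{BP}(p)-\VV_H(p)$. The bound can capture nearly all of the loss. In the games used in the proof, the four values converge to $1$, $4/3$, $4/3$, and $2$.

\section{Discussion of simpler criteria}\label{sec:discussion}

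The conditions of Corrao and Dai have two features that ours lacks. They depend only on the ordering of the sender's values, and they look only at $\BV_{CT}$ along lines through the prior. One could hope to keep the first feature. Failing that, one could treat each line as a binary-state game with value correspondence $\BV_{CT}$ and solve it. Neither approach gives an exact criterion.

\begin{proposition}\label{prop:simpler}
The following hold:
\begin{enumerate}
\item There are a binary-state correspondence $\BV$, a prior $p$, and a continuous strictly increasing function $\varphi$ such that mediation is valuable at $p$ for $\BV$ but not for $\varphi\circ\BV$.
\item There is a three-state game with a nonempty open set of priors at which mediation is valuable, although the following is true on every line through the prior. Each distribution on the graph of $\BV_{CT}$ that has beliefs on the line and satisfies \eqref{eq:BP} and \eqref{eq:cov} has mean value at most $s$.
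\end{enumerate}
\end{proposition}

The reason for the second statement is that cheap talk pools favorable posteriors at the lowest of their values. A mediator can keep the values distinct and use the better posterior less often, which reduces the drift. This saving is irrelevant at the zero price, but it can be decisive at other prices.

\section{Infinite state space}\label{sec:infinite}

Let $\Omega$ now be any compact metric space, and give $\Delta(\Omega)$ the weak topology. Expectations of measures are evaluated against continuous functions. Plans still describe the payoffs attainable by mediation \citep[Theorem 1*]{CD}. Directional improvability, however, ceases to be necessary.

\begin{proposition}\label{prop:infinite}
There is a game with $\Omega=[0,1]$ and uniform prior in which $\uV(\mu)=0$ at every belief, $\VV_{CT}(p)=0$, and $\VV_{MD}(p)\geq1/2$.
\end{proposition}

In this game the payoff $s$ is available at every belief, and no lower payoff is ever available. The mediator disciplines the sender with payoffs that lie slightly above $s$. This suggests measuring gains and losses from a level $t>s$.

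A \emph{$t$-improvement} is defined as in Definition \ref{def:improvement}, with $t$ in place of $s$. We now allow any Borel distributions $\nu^\pm$ under which $1/|v-t|$ is integrable. A price is a map $\ell(x)=\int f\de x$ with $f$ continuous. It is \emph{$t$-admissible} if $\ell(\mu-p)\geq0$ whenever $t\in\BV(\mu)$. Call a level $t>s$ \emph{sustainable} if, at each $t$-admissible price, some $t$-improvement is profitable.

\begin{theorem}\label{thm:infinite}
Let $\Omega$ be a compact metric space. Mediation is valuable at $p$ if and only if some level $t>s$ is sustainable. In that case, $\VV_{MD}(p)$ is the supremum of the sustainable levels.
\end{theorem}

This criterion ranges over more prices than Theorem \ref{thm:main}, and over levels as well. Proposition \ref{prop:infinite} shows that the level cannot be fixed at $s$.

\appendix
\section{Appendix}

\subsection{Preliminaries}

The state space is finite unless stated otherwise. The first lemma carries out one step of the reduction.

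\begin{lemma}\label{lem:step}
Suppose that $\BV$ single-crosses on $L$ with $(b,\tau)$, and let $L'=\ker b$.
\begin{enumerate}
\item[(a)] $\tau\in\BV(\mu)$ for every belief $\mu\in p+L'$.
\item[(b)] Every finitely supported plan on $G_L$ has the same value as some finitely supported plan on $G_{L'}$.
\item[(c)] If a cheap-talk payoff at a belief in $p+L'$ is attained on $G_L$, it is attained on $G_{L'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $e\in L$ with $b(e)>0$. If $\mu\in p+L'$ has full support, then $\mu\pm\varepsilon e$ are beliefs for small $\varepsilon>0$. Values at $\mu+\varepsilon e$ are at least $\tau$, and values at $\mu-\varepsilon e$ are at most $\tau$. Since $G$ is compact, the interval $\BV(\mu)$ contains a value at least $\tau$ and a value at most $\tau$. Hence it contains $\tau$. Any other belief $\mu\in p+L'$ is the limit of the full-support beliefs $(1-\varepsilon)\mu+\varepsilon p$, and $G$ is closed.

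(b) Conditions \eqref{eq:BP} and \eqref{eq:cov} give $\E_\eta[(v-\tau)b(\mu-p)]=0$. The integrand is nonnegative, so every atom with $b(\mu-p)\neq0$ has $v=\tau$. If there are such atoms, their conditional mean belief $q$ lies in $p+L'$, because $\E_\eta[b(\mu-p)]=0$. Replace them by one atom at $(q,\tau)$, which lies in $G_{L'}$ by (a). This leaves $\E[\mu]$, $\E[v]$, and $\E[v\mu]$ unchanged.

(c) Take a distribution on $G_L$ with mean belief $q\in p+L'$ and constant value $u$. If $u\neq\tau$, then $b(\mu-p)$ has one sign and mean zero, so it vanishes almost surely. If $u=\tau$, use the point mass at $(q,\tau)$.
\end{proof}

The next lemma supplies multipliers and identifies one of them as a supergradient.

\begin{lemma}\label{lem:multipliers}
Suppose that mediation is not valuable at $p$. Let $L=L^*$, or let $A$ be finite and $L=T$. Then there are linear functionals $\ell,\gamma$ on $L$ such that \eqref{eq:cert} holds on $G_L$. Moreover, $\ell$ is a supergradient of $\oV_{CT}$ at $p$ along $L$.
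\end{lemma}

\begin{proof}
Write $x=\mu-p$ and $w=v-s$. Let
\[
K=\co\{(x,wx,w):(\mu,v)\in G_L\}\subseteq L\times L\times\R,
\]
a compact convex set. Let $D$ be its projection on $L\times L$, and define the concave function $\Psi(y,z)=\max\{c:(y,z,c)\in K\}$ on $D$. Taking $\mu=p$ shows that $(0,0)\in D$. A point $(0,0,c)\in K$ comes from a plan with value $s+c$, so $\Psi(0,0)\leq0$.

We claim that $\Psi$ has a supergradient at $(0,0)$. First let $L=L^*$. It suffices to show that $(0,0)$ is interior to $D$ in $L\times L$. If it is not, there are linear functionals $a,b$ on $L$, not both zero, with
\[
a(x)+w\,b(x)\geq0\qquad\text{on }G_L.
\]
Since $p$ has full support, every small $x\in L$ occurs in $G_L$. Thus $a\geq0$ near the origin of $\ker b$, and so $a$ vanishes on $\ker b$. It follows that $b\neq0$ and $a=-cb$ for some number $c$. Then $(v-s-c)b(x)\geq0$ on $G_L$, which contradicts the definition of $L^*$.

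Now let $A$ be finite and $L=T$. Each action is optimal on a polytope of beliefs, and $(x,wx,w)$ is affine in each of $\mu$ and $v$ separately. Hence $K$ is generated by the finitely many pairs of a pure action and a vertex of its polytope. So $\Psi$ is polyhedral, and it has a supergradient at every point of $D$ \citep[Theorem 23.10]{Rockafellar}. This proves the claim.

Write the supergradient as $(y,z)\mapsto\ell(y)-\gamma(z)$. On $G_L$ we have
\[
w\leq\Psi(x,wx)\leq\Psi(0,0)+\ell(x)-w\gamma(x)\leq\ell(x)-w\gamma(x),
\]
which is \eqref{eq:cert}.

Finally, let $h\in L$ be small. Some distribution on $G_L$ has mean belief $p+h$ and constant value $\oV_{CT}(p+h)$. For $L=L^*$ this is Proposition \ref{prop:reduction}, whose proof uses only Lemma \ref{lem:step}. Integrating \eqref{eq:cert} against this distribution gives
\[
\oV_{CT}(p+h)-s\leq\frac{\ell(h)}{1+\gamma(h)}=\ell(h)+O(\|h\|^2). \qedhere
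\]
\end{proof}

The last two lemmas cover two settings. In the first, $\Omega$ is finite, $t=s$, distributions are finitely supported, and a $t$-improvement means a directional improvement. In the second, $\Omega$ is a compact metric space and $t>s$.

\begin{lemma}\label{lem:block}
Let $\ell$ and $\gamma$ be prices, and suppose that $(v-t)(1+\gamma(\mu-p))\leq\ell(\mu-p)$ on a Borel set $S\subseteq G$. Then no $t$-improvement concentrated on $S$ is profitable at $\ell$.
\end{lemma}

\begin{proof}
The identities \eqref{eq:xi} hold with $t$ in place of $s$. Integrating the inequality against the finite measure $\xi$ gives $1-\lambda\leq\ell(y)$.
\end{proof}

The following splitting is the one used by Corrao and Dai. We also record its drift.

\begin{lemma}\label{lem:split}
Let $\eta$ be a plan with $\E_\eta[v]>t$. There is a $t$-improvement, with $\nu^\pm$ absolutely continuous with respect to $\eta$, whose drift is a positive multiple of $-\E_\eta[(\mu-p)\mathbf 1_{\{v=t\}}]$.
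\end{lemma}

\begin{proof}
Let $\alpha=\E_\eta[(v-t)_+]$ and $\beta=\E_\eta[(t-v)_+]$, so that $\alpha>\beta\geq0$. Let $\nu^+$ have density $(v-t)_+/\alpha$ with respect to $\eta$, and let $\mu^+$ be its mean belief.

We have $\mu^+\neq p$. In the first setting, this holds because $p\notin\co\{\oV>s\}$ by \eqref{eq:hulls}. In the second, $\mu^+=p$ would make $p$ the mean of a distribution of beliefs with $\oV\geq t$. Since $t>s\geq\oV(p)$, Theorem 1 of \citet{LR} would then make $t$ a cheap-talk payoff at $p$, a contradiction.

Conditions \eqref{eq:BP} and \eqref{eq:cov} give $\E_\eta[(v-t)(\mu-p)]=0$. Therefore
\[
\E_\eta[(t-v)_+(\mu-p)]=\alpha(\mu^+-p)\neq0,
\]
and so $\beta>0$. Let $\nu^-$ have density $(t-v)_+/\beta$, and set $\lambda=\beta/\alpha\in(0,1)$. The last display says that $\mu^+-p=\lambda(\mu^--p)$. The function $1/|v-t|$ is integrable under both distributions, and by \eqref{eq:BP} the drift is
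\[
y=\frac1\alpha\,\E_\eta\bigl[(\mu-p)\mathbf 1_{\{v\neq t\}}\bigr]=-\frac1\alpha\,\E_\eta\bigl[(\mu-p)\mathbf 1_{\{v=t\}}\bigr]. \qedhere
\]
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $L_0=T$. As long as $\BV$ single-crosses on $L_j$, say with $(b_j,\tau_j)$, set $L_{j+1}=\ker b_j$. Each step lowers the dimension by one, so the process stops at some $L_k$ with $k\leq n-1$.

Let $M$ be any subspace on which $\BV$ does not single-cross. If $M\subseteq L_j$ with $j<k$, then $b_j$ vanishes on $M$, since otherwise its restriction would satisfy Definition \ref{def:crossing} on $M$. By induction, $M\subseteq L_k$. Thus $L^*=L_k$ is the largest such subspace. The two numbered statements follow by applying parts (b) and (c) of Lemma \ref{lem:step} at each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first note that, for any supergradient $\ell$ of $\oV_{CT}$ at $p$ along a subspace $L$,
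\begin{equation}\label{eq:admissible}
\ell(\mu-p)\geq0\qquad\text{whenever }(\mu,s)\in G_L.
\end{equation}
Indeed, quasiconcavity gives $s\leq\oV_{CT}(p+\varepsilon(\mu-p))\leq s+\varepsilon\ell(\mu-p)+o(\varepsilon)$.

\emph{(i) implies (ii).} By Proposition \ref{prop:reduction}, some finitely supported plan on $G_{L^*}$ has value above $s$. Lemma \ref{lem:split} turns it into a directional improvement supported in $G_{L^*}$. By \eqref{eq:admissible}, its drift satisfies $\ell(y)\leq0<1-\lambda$ at every supporting price.

\emph{(ii) implies (iii).} This is immediate.

\emph{(iii) implies (i).} Suppose that mediation is not valuable. Lemma \ref{lem:multipliers} gives a supporting price $\ell$ and a functional $\gamma$ such that \eqref{eq:cert} holds on $G_{L^*}$. By Lemma \ref{lem:block}, no directional improvement supported in $G_{L^*}$ is profitable at $\ell$. So (iii) fails.
\end{proof}

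\begin{proof}[Proof of Corollary \ref{cor:usual}]
If mediation is valuable, apply Lemma \ref{lem:split} to a finitely supported optimal plan. By \eqref{eq:admissible}, the resulting improvement is profitable at every price in $\partial\oV_{CT}(p)\cup\{0\}$.

Conversely, suppose that mediation is not valuable. If $A$ is finite or $L^*=T$, Lemmas \ref{lem:multipliers} and \ref{lem:block} give a price in $\partial\oV_{CT}(p)$ at which no improvement is profitable. It remains to treat the case where $\oV_{CT}$ is continuous at $p$ and $L^*\neq T$. We show that no directional improvement exists, so that the test fails at the zero price. We use the notation from the proof of Proposition \ref{prop:reduction}.

\emph{Step 1: $\tau_j=s$ for every $j<k$.} Lemma \ref{lem:step}(a) gives $\tau_j\in\BV(p)$, so $\tau_j\leq s$. Take a small $x\in L_j$ with $b_j(x)<0$. By repeated use of Lemma \ref{lem:step}(c), the payoff $\oV_{CT}(p+x)$ is attained by a distribution on $G_{L_j}$. This distribution gives positive probability to beliefs with $b_j(\mu-p)<0$, where $v\leq\tau_j$. Hence $\oV_{CT}(p+x)\leq\tau_j$. Letting $x\to0$ gives $s\leq\tau_j$.

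\emph{Step 2: every directional improvement is supported in $G_{L^*}$.} Suppose that one is supported in $G_{L_j}$, with $j<k$. By Step 1, $b_j(\mu-p)\geq0$ under $\nu^+$ and $b_j(\mu-p)\leq0$ under $\nu^-$. Since $b_j(\mu^+-p)=\lambda b_j(\mu^--p)$, both means are zero. So the improvement is supported in $G_{L_{j+1}}$, and we conclude by induction.

\emph{Step 3: no directional improvement exists.} Take $\ell,\gamma$ on $L^*$ from Lemma \ref{lem:multipliers}. Since $L^*\subseteq L_1$, Step 1 and Lemma \ref{lem:step}(a) give $s\in\BV(\mu)$ at every belief in $p+L^*$. Setting $v=s$ in \eqref{eq:cert} shows that $\ell\geq0$ near the origin of $L^*$, so $\ell=0$. Any directional improvement would be profitable at this price, contrary to Step 2 and Lemma \ref{lem:block}.

Finally, suppose that $\BV=\{V\}$ is singleton-valued. Then $V$ is uniformly continuous. By \eqref{eq:hulls}, $p=\sum_i\alpha_i\mu_i$ is a convex combination of beliefs with $V(\mu_i)\geq s$. Fix $\varepsilon\in(0,1)$. Every belief $q$ near $p$ can be written as $(1-\varepsilon)p+\varepsilon q'$ with $q'\in\Delta(\Omega)$. Hence
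\[
\oV_{CT}(q)\geq\min_iV\bigl((1-\varepsilon)\mu_i+\varepsilon q'\bigr).
\]
As $\varepsilon\to0$, the right-hand side converges to $\min_iV(\mu_i)\geq s$, uniformly in $q'$. So $\oV_{CT}$ is lower semicontinuous at $p$, and therefore continuous there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Every real-valued quasiconcave function on a Euclidean space is Fr\'echet differentiable almost everywhere (\citealp{Crouzeix}; see also \citealp{Rabier}). This applies to $\oV_{CT}$ once we extend it by the constant $\min\uV$ to the affine hull of $\Delta(\Omega)$.

At a point of differentiability, $\oV_{CT}$ is continuous and its only supergradient is the gradient. An improvement that is profitable at this price is also profitable at the zero price. The result follows from Corollary \ref{cor:usual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
Normalize $v_0=0$. The maximum defining $\VV_H(p)$ is attained, because $1/v$ is nonnegative and lower semicontinuous on $G$ and the feasible set is compact. The first inequality holds because a distribution with constant value that satisfies \eqref{eq:BP} is a plan.

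\emph{Second inequality.} Let $\eta$ be a finitely supported optimal plan, with value $m$. If $m=0$, then $\VV_{CT}(p)=0$ and both assertions are immediate. Let $m>0$. By \eqref{eq:cov}, the distribution $\eta'$ with density $v/m$ with respect to $\eta$ satisfies \eqref{eq:BP}. Moreover,
\[
\E_{\eta'}[1/v]=\frac{\eta(v>0)}{m}\leq\frac1m.
\]
Hence $\VV_H(p)\geq m$.

Suppose that equality holds. Then $v>0$ on the support of $\eta$. Choose $\varepsilon>0$ below all values in this support. The distribution $\eta''$ with density $(v-\varepsilon)/(m-\varepsilon)$ also satisfies \eqref{eq:BP}. If $v$ were not constant under $\eta$, Jensen's inequality would give
\[
\E_{\eta''}[1/v]=\frac{1-\varepsilon\,\E_\eta[1/v]}{m-\varepsilon}<\frac{1-\varepsilon/m}{m-\varepsilon}=\frac1m,
\]
contradicting $\VV_H(p)=m$. So $v$ is constant, and $\VV_{CT}(p)=m=\VV_H(p)$.

\emph{Third inequality.} The harmonic mean is at most the arithmetic mean. Suppose that $\VV_H(p)=\VV_{BP}(p)$. If this number is zero, so is $\VV_{CT}(p)$. Otherwise a maximizer for $\VV_H(p)$ has equal and positive harmonic and arithmetic means. Its value is then constant, so $\VV_{CT}(p)=\VV_{BP}(p)$.

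\emph{Sharpness.} Let the state be binary, with $p=1/2$ and $\varepsilon\in(0,1/2)$. Let $\BV(\mu)=\{0\}$, except that
\[
\BV(\tfrac12-\varepsilon)=[0,1],\qquad\BV(\tfrac12+\varepsilon)=[0,2].
\]
Weights proportional to $2$, $1$, and $2\varepsilon$ on $(\tfrac12-\varepsilon,1)$, $(\tfrac12+\varepsilon,2)$, and $(1,0)$ form a plan. Its value is $4/(3+2\varepsilon)$.

A power mean of negative order is zero if $v=0$ has positive probability. Every other distribution satisfying \eqref{eq:BP} puts probability $1/2$ on each of the two exceptional beliefs. So the largest power mean of order $\rho<0$ is $((1+2^\rho)/2)^{1/\rho}$. This equals $4/3$ for $\rho=-1$ and is strictly smaller for $\rho<-1$. In the latter case it is below $4/(3+2\varepsilon)$ for small $\varepsilon$.

In these games $\VV_{CT}(p)=1$, and splitting $p$ between $0$ and $\tfrac12+\varepsilon$ shows that $2/(1+2\varepsilon)\leq\VV_{BP}(p)\leq2$. This gives the limits reported after the theorem.
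\end{proof}

\begin{proof}[Proof of Claim \ref{claim:platform}]
Any splitting of a belief $q<1/3$ uses a posterior at most $q$. So $\oV_{CT}(q)=2+\kappa q$ on $[0,1/3)$, and the gradient at $p$ is $\kappa$. The beliefs $1/3$ and $2/3$ establish directional improvability. Since $\oV_{CT}<s$ to the left of $p$, any pair that establishes it lies to the right of $p$. For the same reason, $H^*(p)$ contains no belief to the right of $p$. So the sufficient condition fails.

Let $M>0$ be the maximum in \eqref{eq:platformtest}, attained at $\bar x$. Suppose that $M>a(1+\kappa a)$. Take point masses at $(1/3,\,s+1+\kappa a)$ and $(p+\bar x,\,s-1+\kappa\bar x)$, with $\lambda=a/\bar x$. Then
\[
1-\lambda-\kappa y=1-\frac a{\bar x}-\frac{\kappa a}{1+\kappa a}-\frac{\kappa a}{1-\kappa\bar x}=\frac1{1+\kappa a}-\frac aM>0.
\]
Mediation is valuable by Theorem \ref{thm:gradient}.

Suppose instead that $M\leq a(1+\kappa a)$. With $x=\mu-p$, we claim that $(v-s)(1-x/M)\leq\kappa x$ on $G$. On the three closed branches of \eqref{eq:platform}, $v-s$ equals $\kappa x$, $\kappa x+1$, and $\kappa x-1$. The inequality becomes, respectively,
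\[
\kappa x^2\geq0,\qquad x(1+\kappa x)\geq M,\qquad x(1-\kappa x)\leq M.
\]
Each holds on its branch. The inequality is affine in $v$, so it also holds across the jumps. Integrating it against a plan gives $\E[v]\leq s$.

Now let $\kappa=1$. For $p\geq1/6$, we have $M=1/4>7/36\geq a(1+a)$. For $p<1/6$, we have $M=(2/3-p)(1/3+p)$, and \eqref{eq:platformtest} reduces to $p(1-p)>1/9$. This gives the stated threshold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simpler}]
\emph{First statement.} Use \eqref{eq:platform} with $p=1/12$, so that $a=1/4$. For $\kappa=1/2$, taking $x=2/3$ gives $4/9>9/32$, so \eqref{eq:platformtest} holds. For $\kappa=9/10$, its left-hand side is at most $1/(4\kappa)=5/18$, while its right-hand side is $49/160>5/18$.

For $\kappa<1$, the ranges of the three branches are disjoint intervals, and their order does not depend on $\kappa$. So a continuous, strictly increasing, piecewise affine $\varphi$ maps each branch for $\kappa=1/2$ onto the same branch for $\kappa=9/10$. It also maps the intervals at the jumps onto each other.

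\emph{Second statement.} Identify $\Delta(\Omega)$ affinely with the triangle $\{(r,z):z\geq-1,\ |r|\leq2-z\}$. Let $\BV(r,z)=\{z\}$, except at three boundary points:
\[
\BV(-1,1)=[1,12],\qquad\BV(1,1)=[1,3],\qquad\BV(0,2)=[-4,2].
\]
Any splitting of a belief uses a posterior with weakly lower $z$. Hence $\oV_{CT}(r,z)=z$ for $z<1$. By \eqref{eq:hulls}, $\BV_{CT}\subseteq[-4,3]$ at every belief other than $(-1,1)$. Let $p=(r_0,z_0)$ be near the origin. Then $s=z_0$, and the gradient price $\ell$ is the $z$-coordinate.

Let $\nu^-$ be the point mass at $((0,2),-4)$, and let $\lambda=(1-z_0)/(2-z_0)$. Let $\nu^+$ be the mixture of $((-1,1),12)$ and $((1,1),3)$ with mean belief $((1-\lambda)r_0,1)$. This is a directional improvement. At $p=(0,0)$,
\[
\ell(y)=\frac12\Bigl(\frac1{12}+\frac13\Bigr)+\frac12\cdot\frac24=\frac{11}{24}<\frac12=1-\lambda.
\]
The inequality persists for $p$ near the origin. By Theorem \ref{thm:gradient}, mediation is valuable there.

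Fix a line through $p$. It suffices to find a number $c$ such that
\begin{equation}\label{eq:line}
(v-z_0)\bigl(1-c(z-z_0)\bigr)\leq z-z_0
\end{equation}
on the graph of $\BV_{CT}$ over that line, since integration then gives $\E[v]\leq s$. Take any $c\in[0,1/(1-z_0)]$. Where $z<1$, the second factor is nonnegative and $v\leq z$, so \eqref{eq:line} holds. It remains to check points with $z\geq1$.

If the line passes through $(-1,1)$, it leaves the triangle there, and it contains no other belief with $z\geq1$. The choice $c=1/(1-z_0)$ makes the left-hand side of \eqref{eq:line} vanish at that belief.

For any other line, take $c=7/10$. We must check $(z,v)\in[1,2]\times[-4,3]$. Both sides of \eqref{eq:line} are affine in each variable, so the corners suffice. When $z_0=0$, the left-hand side at $(1,3)$, $(1,-4)$, $(2,3)$, and $(2,-4)$ equals $0.9$, $-1.2$, $-1.2$, and $1.6$. Each is strictly below the right-hand side, so \eqref{eq:line} holds for all small $|z_0|$.
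\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
Let $\pi(\omega)=(1-\omega)/(2-\omega)$, and let $\mu^*$ be the belief with density proportional to $\pi$. Set $\BV(\mu^*)=[0,1]$, $\BV(\delta_\omega)=[0,\omega/2]$ for each $\omega$, and $\BV(\mu)=\{0\}$ at all other beliefs. The graph $G$ is compact. This correspondence comes from the game with $A=G$, $u_S(q,v)=v$, and
\[
u_R(\omega,(q,v))=-\sum_{k\geq1}2^{-k}\Bigl(\omega^k-\int z^k\de q(z)\Bigr)^2,
\]
because a distribution on $[0,1]$ is determined by its moments.

After the report $\omega$, let the mediator send a pooled message with probability $\pi(\omega)$ and disclose the report otherwise. Under truthful reporting, the posteriors are $\mu^*$ and $\delta_\omega$. Let the receiver choose the sender's best value at each. Every report then yields
\[
\pi(\omega)+(1-\pi(\omega))\frac\omega2=\frac12.
\]
So truthful reporting is optimal, and $\VV_{MD}(p)\geq1/2$.

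A cheap-talk equilibrium with payoff $u>0$ can use only the posteriors $\mu^*$ and $\delta_\omega$ with $\omega\geq2u$. On $[0,\min\{2u,1\})$, the uniform prior would then be a multiple of $\mu^*$. This is impossible, since $\pi$ is strictly decreasing. Hence $\VV_{CT}(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
It suffices to show that every $t$ with $s<t<\VV_{MD}(p)$ is sustainable and that no $t>\VV_{MD}(p)$ is.

In the first case, apply Lemma \ref{lem:split} to a plan with value above $t$. The resulting $t$-improvement satisfies $\ell(y)\leq0<1-\lambda$ at every $t$-admissible price.

Now let $t>\VV_{MD}(p)$. The set $\{(\E_\eta[\mu],\E_\eta[v\mu]):\eta\in\Delta(G)\}$ of pairs of signed measures is convex and weak$^*$ compact. It does not contain $(p,tp)$, because a distribution with these moments would be a plan with value $t$. By strict separation, there are continuous functions $f$ and $g$ on $\Omega$ such that
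\[
\langle f,\mu\rangle-v\langle g,\mu\rangle>\langle f,p\rangle-t\langle g,p\rangle\qquad\text{for all }(\mu,v)\in G.
\]
Evaluating at $(p,\oV(p))$ and using $\oV(p)<t$ gives $\langle g,p\rangle>0$. Rescale $f$ and $g$ so that $\langle g,p\rangle=1$. With $\gamma(x)=\langle g,x\rangle$ and $\ell(x)=\langle f-tg,x\rangle$, the inequality becomes
\[
(v-t)\bigl(1+\gamma(\mu-p)\bigr)<\ell(\mu-p)\qquad\text{on }G.
\]
Setting $v=t$ shows that $\ell$ is $t$-admissible. By Lemma \ref{lem:block}, no $t$-improvement is profitable at $\ell$. So $t$ is not sustainable.
\end{proof}

\end{document}
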